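# GLOBAL WEAK SOLUTIONS FOR COMPRESSIBLE MAGNETOELASTIC MATERIALS GOVERNED BY THE LANDAU–LIFSHITZ–GILBERT EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of global weak solutions, in three dimensions and for large data, to a quasi-static model of a compressible magnetoelastic solid at finite strain. The magnetization obeys the Landau–Lifshitz–Gilbert equation and the exact saturation constraint, and the exchange stress enters the force balance without a defect measure. The deformation remains a homeomorphism, the stored energy need not be convex in any sense, and no higher gradients are added. We assume that the exchange stiffness grows superlinearly with the density, as it does when it is proportional to the square of the saturation magnetization. The viscosity may be Newtonian up to any prescribed strain rate, but must stiffen faster than doubly exponentially at infinity. The proof rests on the fact that the exchange stress is then a definite pressure, which the solid cannot sustain in concentrated form.

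## 1 Introduction

A ferromagnetic body changes its shape when it is magnetized, and its magnetization changes when it is strained. Both effects are used in actuators and sensors. In magnetic shape-memory alloys and magnetoactive elastomers the strains are too large for a linear theory. The continuum description, due to Brown [Br] and Tiersten [Ti], couples nonlinear elasticity to micromagnetics. The latter contributes an exchange energy, a saturation constraint which fixes the magnetic moment per unit mass, and the Landau–Lifshitz–Gilbert (LLG) equation.

Global weak solutions of the LLG equation exist in rigid bodies [AS] and at small strains [CEF], where the exchange energy exerts no stress. At finite strain, minimizers and rate-independent evolutions are available, see [BDK]. For Eulerian models with the LLG equation there are weak solutions in two dimensions [BFLS, DKS], dissipative solutions in three [KS], and classical solutions for short times or small data [JLL, GJLLZ].

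Weak solutions for three-dimensional solids with large data have been obtained by relaxing the saturation constraint and adding higher gradients to the energy [RT] or to the dissipation [Ro]. Our starting point is the work of Benešová, Nečasová, Scherz and Schlömerkemper [BNSS]. They treat a compressible solid in the quasi-static regime, with a second-gradient energy, a penalized constraint and a gradient flow for the magnetization, until self-contact or blow-up of the energy. They name the LLG equation as the more difficult alternative.

The difficulty is the exchange stress, which is quadratic in the gradient of a sphere-valued map. In three dimensions such gradients can concentrate on curves, even along sequences of harmonic maps [Li]. The same term occurs in nematic flows, where it has been controlled by confining the director to a hemisphere [LW, BN] or by symmetry [KW]. Neither device is available for general data in micromagnetics.

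In the present article we obtain the missing compactness from the *force balance*. A compressible magnet can lower its exchange energy by dilating, so the exchange stress is a pressure. For the energies considered here it is a uniformly positive definite one. A material without hyperstress cannot equilibrate a concentration of such a pressure. We therefore remove the second gradient, and this is what allows us to keep the LLG equation and the constraint.

The outcome is Theorem 4.1. To our knowledge it is the first large-data existence result for a three-dimensional solid at finite strain with the LLG equation, exact saturation and the exchange stress. It also includes the stray field, the tractions on the moving surface of the magnet, and multi-well stored energies.

The result has a price. The viscous stress must grow very fast at infinite strain rate; viscosities of exponential type were used for compressible fluids by Mamontov [Ma]. The magnet is embedded in a periodic viscoelastic matrix rather than in vacuum. As in [BNSS], inertia is neglected. We do not treat an exchange stiffness independent of the density, nor the LLG equation in the presence of a second-gradient energy.

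Section 2 contains the model and the notation, and Section 3 explains the approach. The main result is stated in Section 4 and proved in Section 5. The appendix contains the auxiliary results.

## 2 Model and notation

### 2.1 Model

The torus $\mathbb T=\mathbb R^3/\mathbb Z^3$ is filled with a viscoelastic solid. Its magnetic part $\Omega_0$ is either a Lipschitz domain with closure in $(0,1)^3$ or the whole torus. The state consists of a deformation $\eta(t):\mathbb T\to\mathbb T$ and a magnetization per unit reference volume $m(t):\Omega_0\to\mathbb S^2$. We set
$$F=\nabla\eta,\qquad J=\det F,\qquad \rho=\frac1J\circ\eta^{-1},\qquad v=\partial_t\eta\circ\eta^{-1},\qquad M=\frac mJ\circ\eta^{-1}.\tag{2.1}$$
The magnetization $M$ is extended by zero outside $\Omega(t)=\eta(t,\Omega_0)$. Its transformation rule is that of [BNSS], and saturation reads $|M|=\rho$ in $\Omega(t)$. The stray field is $H=-\nabla\Delta^{-1}\operatorname{div}M$.

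With $\nabla_xm=\nabla(m\circ\eta^{-1})$, the energy is
$$\mathcal E=\int_{\mathbb T}W(X,F,m)\,dX+\frac A2\int_{\Omega(t)}\rho^\gamma|\nabla_xm|^2\,dx+\int_{\mathbb T}\frac\mu2|H|^2-\mu M\cdot H_{\rm ext}\,dx.\tag{2.2}$$
Here $W$ contains the elastic and anisotropy energies. In the reference configuration the exchange energy equals $\frac12\int_{\Omega_0}e\,dX$, where
$$e=q:\nabla m,\qquad q=\nabla m\,\mathbb A(F),\qquad \mathbb A(F)=AJ^{1-\gamma}F^{-1}F^{-T}.\tag{2.3}$$

**Remark 2.1.** The exchange energy of [BNSS] is a multiple of $\int|\nabla M|^2$. Under saturation, $|\nabla M|^2=|\nabla\rho|^2+\rho^2|\nabla_xm|^2$. The first summand is a second-gradient term, which we omit. The second is the case $\gamma=2$ of (2.2). A deformation-dependent exchange stiffness is also used in [Ro].

The derivative of $\mathcal E$ along $\eta+s\varphi\circ\eta$, at fixed $m$, is $\int(\tau-\Sigma):\nabla\varphi-\mu(\nabla H_{\rm ext})^TM\cdot\varphi\,dx$, with
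$$\begin{aligned}\tau&=(J^{-1}W_FF^T)\circ\eta^{-1}+\mu\big(H\otimes(H+M)-\tfrac12|H|^2I\big),\\ \Sigma&=A\rho^\gamma\big((\nabla_xm)^T\nabla_xm+\tfrac{\gamma-1}2|\nabla_xm|^2I\big)\mathbb 1_{\Omega(t)}.\end{aligned}\tag{2.4}$$
For the stray field this follows from
$$\frac12\int|H|^2=\max_\psi\Big\{\int_{\Omega_0}m\cdot\nabla\psi(\eta)\,dX-\frac12\int|\nabla\psi|^2\Big\}$$
by substituting $\psi\circ(\mathrm{id}+s\varphi)^{-1}$ for $\psi$. The property of $\Sigma$ that we exploit is
$$\Sigma\ge\frac{\gamma-1}{3\gamma-1}(\operatorname{tr}\Sigma)\,I,\qquad \operatorname{tr}\Sigma=\frac{3\gamma-1}2\,\frac eJ\circ\eta^{-1}.\tag{2.5}$$

The viscous stress is $S(Dv)$, where $Dv$ is the symmetric gradient and $S(D)=\phi'(|D|)D/|D|$. Given a body force $f$, put
$$b=\rho f+\mu(\nabla H_{\rm ext})^TM,\qquad h=-W_m+\mu(H+H_{\rm ext})\circ\eta .$$
The force balance and the LLG equation, in Gilbert's form, are
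$$-\operatorname{div}\big(S(Dv)+\tau-\Sigma\big)=b-\int_{\mathbb T}b,\qquad\int_{\mathbb T}v=0,\tag{2.6}$$
$$\alpha\,\partial_tm+\beta\,m\times\partial_tm=-m\times\big(m\times(\operatorname{div}q+h)\big)\quad\text{in }\Omega_0,\tag{2.7}$$
with $q\,\mathrm n=0$ on $\partial\Omega_0$. The condition $\int v=0$ removes rigid translations, and $\int b$ is its reaction. The derivative $\partial_tm$ corresponds to the extended material derivative of [BNSS], since $\partial_tM+\operatorname{div}(M\otimes v)=\rho\,\partial_tm\circ\eta^{-1}$.

### 2.2 Notation

We write $\kappa(F)=1+|F|+|F^{-1}|$ and denote the maximal operator by $\mathcal M$. The kernel $\theta_\varepsilon$ is an even, nonnegative mollifier supported in $B_\varepsilon$, and $\theta_0*$ is the identity. The letter $N$ denotes a positive integer, and a bound involving $C_N$ is asserted for every $N$. The fields $\nabla m$, $q$ and $e$ are extended by zero outside $\Omega_0$.

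## 3 Solution approach

We approximate on two levels. Let $U(m)=U_0(|m|)$, where $U_0\in C^2$ equals $(s-1)^2$ for $s\ge\frac12$, is positive on $[0,\frac12]$ and is constant near $0$. Let $\pi(m)$ be a smooth, compactly supported map parallel to $m$, with $|\pi|\le3$ and $\pi(m)=m$ for $|m|\le2$.

We replace $m$ by $\pi(m)$ in $W$ and in the definition of $M$, and add $\delta^{-1}\int_{\Omega_0}U(m)\,dX$ to the energy. This defines $\mathcal E_\delta$. The stresses keep their form, while $h$ is multiplied by $\pi'(m)^T$. For $\varepsilon\ge0$ and $\delta>0$ the approximate problem is
$$\partial_t\eta=u\circ\eta,\qquad u=\theta_\varepsilon*v,\qquad\int v=0,\tag{3.1}$$
$$-\operatorname{div}\big(S(Dv)+\theta_\varepsilon*(\tau-\Sigma)\big)=\theta_\varepsilon*b-\int b,\tag{3.2}$$
$$\alpha\,\partial_tm+\beta\,\pi(m)\times\partial_tm=\operatorname{div}q+h-\delta^{-1}U'(m),\qquad q\,\mathrm n=0.\tag{3.3}$$
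We first let $\varepsilon\to0$ and then $\delta\to0$. One compactness argument serves both limits. It has three parts.

*Concentrations.* We test the force balance with a regularized Monge–Ampère potential and find that $\Sigma$ inherits the equi-integrability of $S(Dv)$. Such test functions were used for positive tensors by Serre [Se]. The qualitative principle is contained in the vanishing mass theorem of Gennaioli and Rindler [GR]. We need the quantitative form given in Lemma A.1.

*Oscillations at a fixed time.* Without a second gradient, $F$ might oscillate. Then $\nabla m$ would oscillate too, and through $\Sigma$ it would act back on $\nabla v$. We bound both oscillations pointwise by the variance of $F$. The coefficient $\mathbb A(F)$ is not uniformly elliptic, and the growth of $\phi$ is chosen so that a Meyers-type estimate survives. We use correctors in the manner of Murat and Tartar [MT] and the truncation method of Boccardo and Murat [BM].

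*Propagation.* The variance of $F$ vanishes initially, and a Gronwall argument along trajectories shows that it remains zero. Propagation of compactness is familiar from [FD, Ms], and weights carried by the flow from [BJ].

## 4 Weak solutions and main result

We impose the following conditions.

**(H1)** $A,\mu,\alpha>0$, $\beta\in\mathbb R$ and $\gamma>1$.

**(H2)** $W\ge0$ is measurable in $X$, of class $C^2$ in $(F,m)\in GL^+(3)\times\mathbb R^3$, and independent of $m$ for $X\notin\Omega_0$. For $|m|\le3$, $W$ and its first two derivatives are bounded by a fixed power of $\kappa(F)$.

**(H3)** $\phi\in C^1([0,\infty))$, $\phi(0)=\phi'(0)=0$, and $\phi(s)-\frac\nu2s^2$ is convex for some $\nu>0$. Moreover, for some $K>1$,
$$\lim_{s\to\infty}\frac{\log\log\phi(s)}s=\infty,\qquad\phi(s)^2\le\phi(Ks)\quad\text{for large }s.\tag{4.1}$$

**(H4)** $f$ and $H_{\rm ext}$ are bounded and continuous on $[0,\infty)\times\mathbb T$, and so are the first derivatives of $H_{\rm ext}$. The initial deformation $\eta_0$ is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb T$, and $m_0\in H^1(\Omega_0;\mathbb S^2)$.

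An example for (H3) is $\phi(s)=\frac\nu2s^2+\exp\exp((s-s_0)_+^2)-\exp(1)$. It gives the Newtonian law for $|Dv|\le s_0$, with $s_0$ arbitrary.

**Definition 4.1.** A pair $(\eta,m)$ with initial values $(\eta_0,m_0)$ is a *global weak solution* if the following holds for all $T,p<\infty$.

(i) Each $\eta(t)$ is a homeomorphism of $\mathbb T$ with $J>0$ a.e. Moreover, $\eta,\eta^{-1}\in L^\infty(0,T;W^{1,p})$, $\eta\in H^1(0,T;H^1)$, $v\in L^2(0,T;W^{1,p})$, $\int v=0$ and $S(Dv):Dv\in L^1((0,T)\times\mathbb T)$.

(ii) $m\in L^\infty(0,T;W^{1,3/2})\cap H^1(0,T;L^2)$, $|m|=1$ a.e., and $e\in L^\infty(0,T;L^1)$.

(iii) For a.e. $t$, all $\varphi\in C^1(\mathbb T)$ and all $\psi\in C^1(\overline{\Omega_0})$,
$$\int_{\mathbb T}\big(S(Dv)+\tau-\Sigma\big):\nabla\varphi\,dx=\int_{\mathbb T}\Big(b-\int b\Big)\cdot\varphi\,dx,\tag{4.2}$$
$$\int_{\Omega_0}(\alpha\,\partial_tm+\beta\,m\times\partial_tm-h)\cdot(m\times\psi)+q:(m\times\nabla\psi)\,dX=0.\tag{4.3}$$

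**Theorem 4.1.** *Under* (H1)–(H4) *there exists a global weak solution. For every $t>0$ it satisfies*
$$\mathcal E(t)+\int_0^t\Big(\int_{\mathbb T}S(Dv):Dv\,dx+\alpha\|\partial_tm\|_2^2\Big)ds\le\mathcal E(0)+\int_0^t\!\!\int_{\mathbb T}\rho f\cdot v-\mu M\cdot\partial_tH_{\rm ext}\,dx\,ds.\tag{4.4}$$

**Remark 4.1.** The test functions in (4.2) need not vanish near $\partial\Omega(t)$. Thus (4.2) contains the balance of the Maxwell, exchange and mechanical tractions on the moving surface. No convexity or coercivity is required of $W$, and no smallness or geometric condition of $m_0$.

## 5 Proof of the main result

We fix $T>0$. The approximate solutions exist on $[0,\infty)$, so a diagonal argument removes $T$ at the end. Put
$$\Lambda(t)=1+\int_{\mathbb T}S(Dv):Dv\,dx+\|\partial_tm\|_2^2,\qquad\kappa^*(X)=\sup_{t\le T}\kappa(F(t,X)).$$
By a solution of (3.1)–(3.3) we mean a weak solution with the regularity of Definition 4.1, without the constraint $|m|=1$, and such that $\nabla m(t),q(t)\in L^2$ for a.e. $t$. We also require (4.4) for $\mathcal E_\delta$, with $u$ in place of $v$ in the work of $f$.

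**Proposition 5.1.** *For $\varepsilon,\delta\in(0,1)$ the problem* (3.1)–(3.3) *has a solution with $\kappa^*\in L^\infty$. With constants independent of $\varepsilon$ and $\delta$,*
$$\sup_{t\le T}\int_{\Omega_0}\big(e+\delta^{-1}U(m)\big)+\int_0^T\Lambda\le C,\qquad\int_{\mathbb T}\exp\big((\kappa^*)^N\big)\le C_N.\tag{5.1}$$

**Proof.** Given a smooth force $\ell$ of mean zero, let $v$ minimize $\int\phi(|Dv|)-\ell\cdot v$ among $H^1$ fields of mean zero. By Korn's inequality and strong convexity, $v\in H^1$ is unique and depends continuously on $\ell\in H^{-1}$. Comparison with $(1-s)v+s\varphi$ and monotone convergence give
$$\int S(Dv):(Dv-D\varphi)\le\int\ell\cdot(v-\varphi)$$
for smooth $\varphi$. Taking $\varphi=0$, and then scaling $\varphi$, we obtain $\int S(Dv):Dv\le\int\ell\cdot v$ and $-\operatorname{div}S(Dv)=\ell$. We solve (3.2) in this way.

Write $\eta=\Xi\circ\eta_0$ and project (3.3) onto the span $V_n$ of the first $n$ Neumann eigenfunctions. This yields an ordinary differential equation for $(\Xi,m)\in C^1\times V_n$ with continuous right-hand side. Since $u$ is smooth, $\Xi$ remains bounded in $C^2$, and Schauder's theorem gives a local solution.

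The chain rule gives the energy inequality. The Zeeman terms are bounded, and $\int\rho f\cdot u\le C\|Dv\|_4\le\frac12\int S(Dv):Dv+C$. The first bound in (5.1) follows, up to the initial penalty, which vanishes as $n\to\infty$. It controls $u$ in $L^2(0,T;C^2)$, so the solution is global.

Along a subsequence, $\Xi_n$ converges in $C([0,T];C^1)$, and $m_n\to m$ in $C([0,T];L^2)$ and weakly in $L^2(0,T;H^1)$. Testing with the difference of $m_n$ and the projection of $m$ shows that $\nabla m_n\to\nabla m$ in $L^2((0,T)\times\Omega_0)$. Hence the mollified forces converge, and so do the velocities. The limit solves (3.1)–(3.3).

It remains to bound $\kappa^*$. Let $g(t,X)=\int_0^t|Du|(s,\eta(s,X))\,ds$. Since $\partial_t(F^TF)=2F^T(Du\circ\eta)F$, we have $\kappa(F)\le C\exp g$ and $J^{-1}\le C\exp(3g)$.

Suppose that $g(T,X)\ge r$. Up to the first time at which $g=r$, strain rates above $r/2T$ contribute at least $r/2$ to $g$, and $J^{-1}\le C\exp(3r)$. Integrating in $X$ and changing variables, we get
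$$\frac r2\,|\{g(T)\ge r\}|\le C\exp(3r)\iint_{\{|Du|>r/2T\}}|Du|\le C\,\frac{r\exp(3r)}{\phi(r/2T)}.$$
Here we used $\int\phi(|Du|)\le\int\phi(|Dv|)\le\Lambda$. The second bound in (5.1) now follows from (4.1). ∎

Theorem 4.1 follows by applying the next result twice.

**Proposition 5.2.** *Let $(\eta_k,m_k)$ be solutions of* (3.1)–(3.3) *which satisfy* (5.1) *uniformly. Assume that either*

(a) *$\delta$ is fixed, $\varepsilon_k\to0$, and the solutions are those of Proposition 5.1; or*

(b) *$\varepsilon=0$ and $\delta_k\to0$.*

*Then a subsequence converges. In case* (a) *the limit solves* (3.1)–(3.3) *with $\varepsilon=0$ and satisfies* (5.1) *with the same constants. In case* (b) *it is a weak solution satisfying* (4.4).

The rest of this section proves Proposition 5.2. We begin with some consequences of (5.1), omitting the index $k$.

The fields $F,F^{-1},\rho,M,H,\tau,b,h$ are bounded in $L^\infty(0,T;L^p)$ for all $p<\infty$. The fields $\nabla m$ and $q$ are bounded in $L^\infty(0,T;L^p)$ for $p<2$. For measurable $E$ we have $|\eta(E)|+|\eta^{-1}(E)|\le C|E|^{1/2}$. By the inequalities of Jensen and Korn and by $\partial_tF=(\nabla u\circ\eta)F$,
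$$\int\exp(|Dv|^N)+\exp(|Du|^N)\le C_N\Lambda,\qquad\|v\|_{W^{1,p}}^p\le C_p\Lambda,\qquad\|\partial_tF\|_2^2\le C\Lambda.\tag{5.2}$$
We also have, in $\Omega_0$,
$$\|\operatorname{div}q\|_1\le C\Lambda,\qquad\|\operatorname{div}q\|_2\le C_\delta\Lambda.\tag{5.3}$$
The second bound is immediate from (3.3). For the first, test (3.3) with $\varphi=\psi_n(|m|)m/|m|$, where
$$\psi_n(s)=\max\{-1,\min\{1,n(s-1)\}\}\cdot\min\{1,(4s-1)_+\},\qquad n\ge2.$$
Since $\psi_n'\ge-4$ and $\psi_n=0$ on $[0,\frac14]$, we have $q:\nabla\varphi\ge-Ce$. Letting $n\to\infty$ bounds the integral of $\delta^{-1}|U'(m)|$ over $\{|m|\ge\frac12\}$. On the complement, $|U'|\le CU$.

By the Arzelà–Ascoli theorem we may assume that $\eta_k\to\eta$ and $\eta_k^{-1}\to\eta^{-1}$ uniformly, and that $m_k\to m$ in $C([0,T];L^2)$. We may also assume that, for *every* $t$,
$$F_k\rightharpoonup F,\qquad J_k\rightharpoonup J,\qquad G_k:=\nabla m_k\rightharpoonup G:=\nabla m,\qquad|F_k-F|^2\rightharpoonup y\tag{5.4}$$
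weakly in $L^{3/2}$. Here $F=\nabla\eta$, and $J=\det F$ by the weak continuity of determinants. Also $M_k(t)\rightharpoonup M(t)$ and $H_k(t)\rightharpoonup H(t)$. Quantities without index are from now on formed from the limit.

Our aim is to prove $y=0$. The Gronwall factor will be $\mathfrak g=1+|G|^2+|H\circ\eta|^2$. Since $|G_k|^2$ is bounded by $e_k$ times a power of $\kappa_k^*$, the sequence $G_k$ is bounded in $L^{3/2}(\Omega_0;L^2(0,T))$. Therefore
$$\int_0^T\mathfrak g(t,X)\,dt<\infty\quad\text{for a.e. }X.\tag{5.5}$$

**The setting at a fixed time.** In the next four lemmas we fix a time at which all the equations hold, and a subsequence along which $\Lambda_k\to\Lambda<\infty$. We pass to further subsequences whenever needed. Thus $v_k,u_k\rightharpoonup v$ in every $W^{1,p}$. For the moment, $v$ may depend on the subsequence. Fluctuations are marked by a tilde:
$$\tilde F=F_k-F,\qquad\tilde G=G_k-G,\qquad\tilde v=v_k-v,\qquad\tilde u=u_k-v .$$

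We denote by $\langle\cdot\rangle(X)$ the average with respect to the joint Young measure of all sequences involved. Eulerian fields are first composed with $\eta_k$. For a fixed Eulerian field this composition converges in measure to its composition with $\eta$, by Lusin's theorem.

The corresponding average in the current configuration is $\langle\,\cdot\,\rangle_c=\langle J_k\,\cdot\,\rangle/J$. By a change of variables, the weak limit of an equi-integrable Eulerian sequence, composed with $\eta$, is its average $\langle\cdot\rangle_c$. In particular,
$$\langle\tilde F\rangle=0,\qquad\langle\tilde G\rangle=0,\qquad\langle\nabla\tilde u\rangle_c=\langle\nabla\tilde v\rangle_c=0,\qquad\langle|\tilde F|^2\rangle=y.$$

All large values are recorded by
$$w=\kappa(F_k)+\kappa(F)+|Du_k|\circ\eta_k+|Dv|\circ\eta,\qquad\int_{\mathbb T}\exp(w^N)\,dX\le C_N\Lambda.\tag{5.6}$$
This bound follows from (5.1), (5.2) and the Cauchy–Schwarz inequality. For the limit terms we use lower semicontinuity, $J^{-1}\le\langle J_k^{-1}\rangle$ and Jensen's inequality. The constants in (5.6) do not depend on the time or the subsequence.

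We first exclude concentrations. Write $S_k=S(Dv_k)$ and $\theta=\theta_{\varepsilon_k}$.

**Lemma 5.1.** *The sequences $S_k$, $\Sigma_k$ and $e_k$ are equi-integrable. For all measurable $E$ and all $s>0$,*
$$\int_E|S_k|+|\theta*\Sigma_k|\le C|E|^{1/6}+C\phi'(s)|E|^{1/3}+C\int_{\{|Dv_k|>s\}}|S_k|,\tag{5.7}$$
*where $C$ may depend on $\Lambda$.*

**Proof.** By (2.5) and (3.2), Lemma A.1 applies to $\theta*\Sigma_k$ with $\Theta=S_k+\theta*\tau_k$. The function $g$ it provides satisfies $\int|\theta*\tau_k|g\le C|E|^{1/6}$. Splitting $\int|S_k|g$ and $\int_E|S_k|$ at the level $|Dv_k|=s$ gives (5.7).

The last integral in (5.7) is at most $\Lambda_k/s$. This proves the equi-integrability of $S_k$, and in case (b) that of $\Sigma_k$ and $e_k$.

In case (a), (5.3) and the embedding $W^{1,3/2}\subset L^2$ show that $m_k$ solves the Neumann problem of Lemma A.2 with data bounded in $L^3$. Part (ii) of that lemma gives the claim. ∎

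Next we estimate the oscillations of the magnetization gradient. Write $\mathbb A_k=\mathbb A(F_k)$.

**Lemma 5.2.** *Almost everywhere in $\Omega_0$,*
$$\langle\tilde G\mathbb A_k:\tilde G\rangle\le|G|^2\big\langle|\mathbb A_k^{-1}|\,|\mathbb A_k-\mathbb A(F)|^2\big\rangle.\tag{5.8}$$
*Moreover, with constants independent of the time and the subsequence,*
$$\int_{\Omega_0}(1+|G|)^{-2}\big\langle\exp(w^N)|\tilde G|^2\big\rangle\,dX\le C_N\Lambda.\tag{5.9}$$

**Proof.** By (5.3) and Lemma 5.1, we can apply Lemma A.3 to each row of $q_k$ and $G_k$. It gives $\langle q_k:\tilde G\rangle=0$. Hence
$$\langle\tilde G\mathbb A_k:\tilde G\rangle=-\langle G(\mathbb A_k-\mathbb A(F)):\tilde G\rangle,$$
and (5.8) follows by the Cauchy–Schwarz inequality.

Let $\bar q=\langle q_k\rangle$. Since $\langle e_k\rangle=\bar q:G$, we have $|\bar q|^2\le\langle|\mathbb A_k|\rangle\,\bar q:G$, so $|\bar q|\le\langle|\mathbb A_k|\rangle|G|$. Put $a=(1+|G|)^{-1}$. Then $\xi_k=a(\bar q-G\mathbb A_k)$ is bounded in every $L^p$, independently of $\Lambda$.

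Let $z_k$ be the solution given by Lemma A.2 for the coefficient $\mathbb A_k$ and the data $\xi_k$, row by row. We may assume that $z_k\rightharpoonup z$ in $H^1$. The flux $p_k=\nabla z_k\mathbb A_k-\xi_k$ is orthogonal to all gradients, and so is its weak limit $\bar p\in L^2$. The field $Z=\nabla z_k-a\tilde G$ satisfies
$$Z\mathbb A_k=p_k-a(q_k-\bar q).$$

By Lemma A.2(ii), $|p_k|^2$ and $|\nabla z_k|^2$ are equi-integrable, even after multiplication by powers of $\kappa(F_k)$. Since $e_k$ is equi-integrable, Lemma A.3 applies to each pairing of $p_k$ or $q_k$ with $\nabla z_k$ or $G_k$. Expanding the product, we obtain $\langle Z\mathbb A_k:Z\rangle=\bar p:\nabla z$. The integral of the right-hand side vanishes, so $Z\to0$ in measure.

Now (5.9) follows from Fatou's lemma for Young measures and Lemma A.2(i), applied with a power of $w$ as the weight. ∎

We turn to the velocity. The products $S_k:Dv_k$ and $\Sigma_k:Dv_k$ may concentrate, so we have to truncate.

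**Lemma 5.3.** *Almost everywhere,*
$$c\,\langle|\nabla\tilde u|^2\rangle_c\le\nu\langle|D\tilde v|^2\rangle_c\le\langle\Sigma_k:D\tilde u\rangle_c-\langle\tau_k:\nabla\tilde u\rangle_c,\tag{5.10}$$
*where $c>0$ depends only on $\nu$.*

**Proof.** The first inequality follows from Lemma A.5. For the second, let $\lambda$ run through large powers of $2$ and put $B=\{\mathcal M(D\tilde v)>\lambda\}$. The weak-type inequality and $\int\phi(|D\tilde v|/2)\le C$ give
$$|B|\le\frac C\lambda\int_{\{|D\tilde v|>\lambda/2\}}|D\tilde v|\le\frac C{\phi(\lambda/4)}.$$
For $s=\lambda/(8K^3)$, condition (4.1) yields $\phi'(s)\le\phi(2s)\le\phi(\lambda/4)^{1/8}$. Thus (5.7) becomes
$$\int_B|S_k|+|\theta*\Sigma_k|\le C\phi(\lambda/4)^{-1/6}+C\int_{\{|Dv_k|>\lambda/(8K^3)\}}|S_k|.$$
Multiplied by $\lambda$ and summed over $\lambda$, the last term is at most $C\int S_k:Dv_k$. We pass to a subsequence along which this term converges for each $\lambda$. Fatou's lemma then gives
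$$\sum_\lambda a_\lambda<\infty,\qquad a_\lambda:=\lambda\limsup_k\int_B|S_k|+|\theta*\Sigma_k|.\tag{5.11}$$
In particular, $\langle(|S_k|+|\theta*\Sigma_k|)|D\tilde v|\rangle_c$ is integrable in the current configuration.

Let $\tilde v^\lambda$ be the truncation from Lemma A.4, and let $\zeta$ be smooth. By mollification, $\zeta\tilde v^\lambda$ is admissible in (3.2). It tends to zero uniformly as $k\to\infty$, and therefore
$$\int\zeta\big((S_k-\theta*\Sigma_k):D\tilde v^\lambda+(\theta*\tau_k):\nabla\tilde v^\lambda\big)\to0.$$
Let $\chi$ be a continuous cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We replace $D\tilde v^\lambda$ by $\chi(|D\tilde v|/\lambda)D\tilde v$, and $\nabla\tilde v^\lambda$ by $\nabla\tilde v$. This changes the integrand only on $B$. As $k\to\infty$, the error is at most $Ca_\lambda+C\phi(\lambda/4)^{-1/3}$. The new integrands are equi-integrable. Letting $k\to\infty$ and then $\lambda\to\infty$, we find
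$$\langle S_k:D\tilde v\rangle_c=\langle(\theta*\Sigma_k):D\tilde v\rangle_c-\langle(\theta*\tau_k):\nabla\tilde v\rangle_c.\tag{5.12}$$
The left-hand side equals $\langle(S_k-S(Dv)):D\tilde v\rangle_c\ge\nu\langle|D\tilde v|^2\rangle_c$. This proves the lemma in case (b).

In case (a) we move the mollifier. Apply Lemma A.2(i) to $m_k$, with a weight dominating $(\theta*|D\tilde v|^2)\circ\eta_k$. This is allowed by (5.2) and Jensen's inequality. It gives
$$\int(\theta*|\Sigma_k|)|D\tilde v|^2=\int|\Sigma_k|\,\theta*|D\tilde v|^2\le C.$$
Hence $(\theta*\Sigma_k):D\tilde v$ and $\Sigma_k:(\theta*D\tilde v)$ are equi-integrable. Their integrals against $\zeta$ differ by $O(\varepsilon_k)$, so they have the same weak limit. The same holds for the term with $\tau_k$. Finally, $\theta*\tilde v-\tilde u\to0$ in every $W^{1,p}$. Thus (5.12) implies (5.10). ∎

We now combine these estimates. Call a family of functions $R=R_L\ge0$, $L\ge2$, *negligible* if
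$$\int_{\mathbb T}R_L\,dX\le C_N\Lambda\exp(-L^N),$$
with $C_N$ independent of $L$, the time and the subsequence.

**Lemma 5.4.** *There are an exponent $N_0$, independent of $L$, the time and the subsequence, and a negligible family $R$ such that*
$$\langle\tilde F:\partial_tF_k\rangle\le L^{N_0}\mathfrak g\,y+R_L\quad\text{a.e.}\tag{5.13}$$

**Proof.** We write $\lesssim$ for an inequality up to a fixed power of $L$, and let $R$ change from line to line. Sums, square roots and multiples by fixed powers of $L$ of negligible families are negligible. By (5.2), (5.6) and (5.9), so are
$$\langle w^j(1+|\nabla\tilde u|)\mathbb 1_{w>L}\rangle\quad\text{and}\quad\mathfrak g^{-1}\langle w^j|\tilde G|^2\mathbb 1_{w>L}\rangle$$
for each fixed $j$.

On $\{w\le L\}$ the two averages are comparable up to a power of $L$, and $|D\tilde u|\le L$. On this event all constitutive functions of $F$ have a Lipschitz constant $\lesssim1$. Indeed, if $|\tilde F|\le1/(2L)$, we integrate along the segment from $F$ to $F_k$. Otherwise we use their boundedness. On $\{w>L\}$ they are bounded by powers of $w$.

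Put $d^2=\langle|\nabla\tilde u|^2\rangle_c$. Since $\langle\nabla\tilde u\rangle_c=0$, we may replace $\Sigma_k$ and $\tau_k$ in (5.10) by $\Sigma_k-\Sigma$ and $\tau_k-\tau$.

*The stress $\tau$.* Under the Young measure, $M_k-M$ equals $\pi(m)(J_k^{-1}-J^{-1})$. Together with Lemma A.5, this gives
$$\langle|H_k-H|^p\rangle_c\le C\langle|M_k-M|^p\rangle_c\lesssim y+R,\qquad p=2,4.$$
The Maxwell stress is quadratic in $(H,M)$, and $|M|\le Cw^3$. Hence
$$\langle|\tau_k-\tau|^2\rangle_c\lesssim\mathfrak g\,(y+R).$$

*The stress $\Sigma$.* Estimate (5.8) gives $\langle|\tilde G|^2\mathbb 1_{w\le L}\rangle\lesssim|G|^2(y+R)$. On $\{w\le L\}$ we have
$$|\Sigma_k-\Sigma|\lesssim|G|^2|\tilde F|+|G||\tilde G|+|\tilde G|^2.$$
Therefore
$$\begin{aligned}\langle|\Sigma_k-\Sigma||D\tilde u|\mathbb 1_{w\le L}\rangle_c&\lesssim\mathfrak g\sqrt{y+R}\,\min\{d,L\}+\mathfrak g\,(y+R)\\&\lesssim\mathfrak g\,(d\sqrt y+y+R).\end{aligned}$$
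The event $\{w>L\}$ contributes at most $C\langle w^j(|G|^2+|\tilde G|^2)\mathbb 1_{w>L}\rangle\le\mathfrak gR$.

Inserting these bounds into (5.10) and absorbing $d$, we arrive at
$$d^2\lesssim\mathfrak g^2y+\mathfrak gR.$$
Finally, $\partial_tF_k=\nabla u_k\,F_k$ and $\langle\tilde F\rangle=0$, so
$$\langle\tilde F:\partial_tF_k\rangle=\langle\tilde F:\nabla\tilde u\,F_k\rangle+\langle\tilde F:Dv\,\tilde F\rangle\lesssim d\sqrt y+y+R.$$
Since $d\sqrt y\lesssim\mathfrak gy+\sqrt{\mathfrak gy}\sqrt R\lesssim\mathfrak gy+R$, the claim follows. ∎

We now let the time vary and return to the sequence fixed in (5.4).

**Lemma 5.5.** *We have $y=0$. Hence $F_k(t)\to F(t)$ in $L^p$ for all $t\le T$ and $p<\infty$.*

**Proof.** Fix $N>N_0$ and $L\ge2$. Let $r=C_N\exp(-L^N)$, with the constant from Lemma 5.4, and set
$$\omega(t,X)=\exp\Big(-2L^{N_0}\int_0^t\mathfrak g(s,X)\,ds\Big),\qquad I_k(s)=\int_{\mathbb T}\omega\,\tilde F:\partial_tF_k\,dX.$$
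By (5.2), $|I_k|\le C\Lambda_k^{1/2}$. For a.e. $s$ we claim that
$$\limsup_k\big(I_k(s)-r\Lambda_k(s)\big)\le L^{N_0}\int_{\mathbb T}\omega\mathfrak gy\,dX.$$
Take a subsequence realizing the upper limit. If $\Lambda_k(s)$ is unbounded along it, the left-hand side is $-\infty$. Otherwise Lemma 5.4 applies.

The functions $I_k-r\Lambda_k$ are bounded above uniformly in $k$ and $s$. By Fatou's lemma and (5.1),
$$\limsup_k\int_0^tI_k\le L^{N_0}\int_0^t\!\!\int_{\mathbb T}\omega\mathfrak gy+Cr.$$
The double integral is finite, because $\int_0^T|\partial_t\omega|\,dt\le1$ and the $\kappa_k^*$ are bounded in $L^4$. Since $\tilde F(0)=0$,
$$\int_{\mathbb T}\omega|\tilde F|^2(t)+2L^{N_0}\int_0^t\!\!\int_{\mathbb T}\omega\mathfrak g|\tilde F|^2=2\int_0^tI_k-2\int_0^t\!\!\int_{\mathbb T}\omega\,\tilde F:\partial_tF.$$
The last term tends to zero by weak convergence. By lower semicontinuity the double integrals containing $\mathfrak g$ cancel in the limit, and $\int\omega y(t)\,dX\le Cr$.

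On the set $E_n=\{\int_0^T\mathfrak g\,dt\le n\}$ this reads
$$\int_{E_n}y(t)\,dX\le CC_N\exp(2nL^{N_0}-L^N).$$
We let $L\to\infty$, and then $n\to\infty$ using (5.5). ∎

**Conclusion of the proof of Proposition 5.2.** We first treat the force balance. Return to a fixed time and a subsequence with bounded $\Lambda_k$. Since $y=0$, estimate (5.8) shows that $G_k\to G$ in measure. Lemma 5.1 and Vitali's theorem then give
$$\Sigma_k\to\Sigma\quad\text{strongly in }L^1(\mathbb T).$$
Also $\tau_k\to\tau$ and $b_k\to b$ in every $L^p$. The right-hand side of (5.10) therefore vanishes. Thus $v_k\to v$ in every $W^{1,p}$ and $S_k\to S(Dv)$ in $L^1$. The limit solves (4.2), and $\int S(Dv):Dv<\infty$.

There is only one such field of mean zero. If $v^1$ and $v^2$ are two of them, test the difference of their equations with $\theta_\varepsilon*(v^1-v^2)$. By the inequalities of Young and Jensen,
$$|S(Dv^i)|\,|\theta_\varepsilon*Dv^j|\le S(Dv^i):Dv^i+\theta_\varepsilon*\phi(|Dv^j|).$$
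The right-hand side converges in $L^1$. We may thus let $\varepsilon\to0$, and strong monotonicity gives $v^1=v^2$.

It follows that for every $r>0$ and a.e. $t$,
$$\limsup_{k,l\to\infty}\Big(\min\{1,\|v_k(t)-v_l(t)\|_{W^{1,4}}\}-r\Lambda_k(t)-r\Lambda_l(t)\Big)\le0.$$
By Fatou's lemma and (5.1), $(v_k)$ is a Cauchy sequence in measure on $(0,T)$ with values in $W^{1,4}$. By (5.2) it converges in $L^1(0,T;W^{1,4})$, and along a subsequence for a.e. $t$. Since $\liminf\Lambda_k(t)<\infty$ for a.e. $t$, its limit $v$ satisfies (4.2) for a.e. $t$. Moreover, $u_k\to v$ in $L^1(0,T;W^{1,4})$, so $\partial_t\eta=v\circ\eta$.

For the magnetic equation, we have $\partial_tm_k\rightharpoonup\partial_tm$ in $L^2$, $q_k\rightharpoonup q$ in $L^{3/2}$, and $m_k\to m$, $h_k\to h$ in $L^4$, all on $(0,T)\times\Omega_0$.

In case (a) these convergences give (3.3). The bound of Lemma A.2(i) for $m_k(t)$ passes to the limit and yields $\nabla m(t),q(t)\in L^2$ for a.e. $t$.

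In case (b), (5.1) forces $|m|=1$. We test (3.3) with $m_k\times\psi$. The penalty drops out because $U'(m_k)$ is parallel to $m_k$. The symmetry of $\mathbb A_k$ gives $q_k:\nabla(m_k\times\psi)=q_k:(m_k\times\nabla\psi)$. The limit is (4.3).

In both cases the initial conditions are preserved. The bounds (5.1) and the energy inequality pass to the limit by Lemma 5.5, lower semicontinuity and Fatou's lemma. This proves Proposition 5.2, and with it Theorem 4.1. ∎

## A Appendix

The first lemma is the pressure estimate. We use the following form of the optimal transport theorem [Co], with the Jacobian equation of [Mc]. If $E\subset\mathbb T$ has positive measure, there is a convex function $\psi$ on $\mathbb R^3$ such that $\psi-\frac12|x|^2$ is periodic and the Alexandrov Hessian satisfies $\det\nabla^2\psi=1/|E|$ a.e. on $E$. The envelope argument below is related to [KK].

**Lemma A.1.** *Let $\Sigma,\Theta,b\in L^1(\mathbb T)$ satisfy $\operatorname{div}(\Sigma-\Theta)=b$. Suppose that $\Sigma$ is symmetric and $\Sigma\ge c_0(\operatorname{tr}\Sigma)I\ge0$ with $c_0>0$. For every measurable $E$ there is a function $g$ with $0\le g\le1$ and $\int g=|E|^{1/3}$ such that*
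$$c_0\int_E\operatorname{tr}\Sigma\le C|E|^{1/3}\big(\|\Sigma\|_1+\|\Theta\|_1+\|b\|_1\big)+3\int_{\mathbb T}|\Theta|\,g.$$

**Proof.** We may assume that $0<|E|<1$. Let $n=|E|^{-1/3}$ and let $\psi$ be as above. Then $\nabla^2\psi$ has an eigenvalue at least $n$ a.e. on $E$. Define
$$\Psi(x)=\sup\Big\{\sum_it_i\big(\psi(x+y_i)-\tfrac n2|y_i|^2\big):\ t_i\ge0,\ \sum_it_i=1,\ \sum_it_iy_i=0\Big\}.$$
Since $n>1$, $\Psi$ is finite, and $\Psi-\frac12|x|^2$ is periodic. As a supremum of convex functions, $\Psi$ is convex. On the other hand, $\Psi-\frac n2|x|^2$ is the concave envelope of $\psi-\frac n2|x|^2$. Hence $\Psi\in C^{1,1}$ and $0\le\nabla^2\Psi\le nI$.

Consider a point of $E$ at which both functions are twice differentiable and $\det\nabla^2\psi=1/|E|$. If $\Psi=\psi$ there, then $\nabla^2\Psi\ge\nabla^2\psi$. If $\Psi>\psi$, the concave envelope is affine on a segment containing the point in its interior. In both cases $\nabla^2\Psi$ has the eigenvalue $n$. So $\Delta\Psi\ge n$ a.e. on $E$.

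The field $\nabla\Psi-x$ is periodic and Lipschitz. It is bounded by an absolute constant, since it is the gradient of a periodic function with Hessian at least $-I$. Using it as a test function, we obtain
$$c_0n\int_E\operatorname{tr}\Sigma\le\int\Sigma:\nabla^2\Psi\le\int\operatorname{tr}\Sigma+\int|\Theta|(\Delta\Psi+\sqrt3)+C\|b\|_1.$$
As $\int\Delta\Psi=3$, the function $g=\Delta\Psi/(3n)$ has the required properties. ∎

The next lemma is a variant of Meyers' estimate [Me]. For exponentially integrable ellipticity, compare [IS]. We use that the orthogonal projection $\mathcal P$ onto gradients is bounded on $L^3(\Omega_0)$, see [FMM].

**Lemma A.2.** *Let $\mathbb A$ be symmetric with $\kappa^{-1}I\le\mathbb A\le\kappa I$, where $\kappa\ge1$ and $\int_{\Omega_0}\exp(\kappa^N)\le c_N$ for all $N$. For $\xi\in L^3(\Omega_0)$ there is $z\in H^1(\Omega_0)$ with*
$$\int\mathbb A\nabla z\cdot\nabla\varphi=\int\xi\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1(\Omega_0)$$
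*and the following properties.*

(i) *If $w\ge\kappa$, $\Lambda\ge1$ and $\int\exp(w^N)\le c_N\Lambda$ for all $N$, then $\int\exp(w^N)|\nabla z|^2\le C_N\Lambda\|\xi\|_3^2$.*

(ii) *For measurable $E$, $\int_E\exp(\kappa)|\nabla z|^2\le\varpi(|E|)\|\xi\|_3^2$, where $\varpi(0+)=0$.*

*The constants and $\varpi$ depend only on $\Omega_0$ and $(c_N)$. If $\kappa$ is bounded, $z$ is unique up to a constant.*

**Proof.** Let $\|\xi\|_3=1$ and suppose first that $\kappa$ is bounded. For $L\ge2$, let $\mathbb A^L$ equal $\mathbb A$ on $\{\kappa\le L\}$ and $I$ elsewhere, and let $z^L$ be the corresponding solution. Then
$$\nabla z^L=\mathcal P\big((I-\mathbb A^L/L)\nabla z^L+\xi/L\big),\qquad\|I-\mathbb A^L/L\|\le1-L^{-2}.$$
By interpolation, the norm of $\mathcal P$ on $L^p$ is at most $1+C(p-2)$ for $2\le p\le3$. A Neumann series gives $\|\nabla z^L\|_p\le CL$ for $p=2+cL^{-2}$. By Hölder's inequality,
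$$\int_E|\nabla z^L|^2\le CL^2|E|^{c/L^2}.$$
Testing both equations with $Y=z-z^L$, we get
$$\begin{aligned}\int\mathbb A\nabla Y\cdot\nabla Y&\le\int_{\{\kappa>L\}}\kappa^3|\nabla z^L|^2\\&\le CL^2\sum_{i\ge0}(2^iL)^3|\{\kappa>2^iL\}|^{c/L^2}\le C_N\exp(-L^N).\end{aligned}$$
Consequently,
$$\int_{E\cap\{\kappa\le L\}}|\nabla z|^2\le CL^2|E|^{c/L^2}+C_N\exp(-L^N).\tag{A.1}$$

Apply (A.1) to $E=\{w\le2\}$ and to $E=\{L/2<w\le L\}$ for dyadic $L$. The latter integrals are at most $C_N\Lambda\exp(-L^N)$, and summation gives (i). For (ii), use (A.1) on $\{\kappa\le L\}$ and (i) on the complement, and choose $L$ large.

For unbounded $\kappa$, apply these estimates to the coefficients $\mathbb A^L$ and let $L\to\infty$. ∎

We also need a div–curl lemma without conjugate exponents.

**Lemma A.3.** *Let $q_k\in L^2(\Omega_0)$ and $z_k\in H^1(\Omega_0)$ satisfy $q_k\rightharpoonup q$ in $L^1$ and $z_k\rightharpoonup z$ in $W^{1,3/2}$. Suppose that $\operatorname{div}q_k$ is bounded in $L^1$ and that $q_k\cdot\nabla z_k$ is equi-integrable. Then $q_k\cdot\nabla z_k\rightharpoonup q\cdot\nabla z$ in $L^1$.*

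**Proof.** Let $\ell$ be a weak limit of $q_k\cdot\nabla z_k$. Choose $\hat z\in C^1$, $\zeta\in C_c^\infty(\Omega_0)$ and $\psi\in C_c^1(\mathbb R)$ with $\psi'(0)=1$. We test $\operatorname{div}q_k$ with $s\zeta\psi((z_k-\hat z)/s)$ and let $k\to\infty$. This gives
$$\Big|\int\zeta\,\psi'\big((z-\hat z)/s\big)(\ell-q\cdot\nabla\hat z)\Big|\le Cs.$$
Letting $s\to0$, we see that $\ell=q\cdot\nabla\hat z=q\cdot\nabla z$ a.e. on $\{z=\hat z\}$. By the Lusin property of Sobolev functions, such sets exhaust $\Omega_0$ up to a null set. ∎

The following truncation is known, see [BC]. We recall the construction.

**Lemma A.4.** *Let $z\in W^{1,p}(\mathbb T)$ with $3<p<\infty$, and suppose that $B=\{\mathcal M(Dz)>\lambda\}$ has sufficiently small measure. Then there is $z^\lambda$, equal to $z$ outside $B$, with*
$$|Dz^\lambda|\le C\lambda,\qquad\|z^\lambda\|_\infty\le C\|z\|_\infty,\qquad\|\nabla z^\lambda\|_p\le C_p\|\nabla z\|_p.$$

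**Proof.** Take a Whitney cover of $B$ by overlapping cubes $Q_i$ of side $r_i$, with a subordinate partition of unity $(\varphi_i)$. Let $R_i$ be the $L^2(Q_i)$-projection of $z$ onto infinitesimal rigid motions. A fixed dilate of $Q_i$ meets the complement of $B$, so the Korn–Poincaré inequality gives
$$\int_{Q_i}|z-R_i|\le Cr_i\int_{Q_i}|Dz|\le Cr_i\lambda|Q_i|.$$
Hence $|R_i-R_j|\le Cr_j\lambda$ on $Q_j$ whenever the two cubes are neighbours.

Put $z^\lambda=z+\sum_i\varphi_i(R_i-z)$. The series converges in $L^1$ together with its symmetric gradient. On $Q_j$ we have $Dz^\lambda=\operatorname{sym}\sum_i(R_i-R_j)\otimes\nabla\varphi_i$, which is bounded by $C\lambda$. Outside $B$ we have $|Dz|\le\lambda$ a.e. The second estimate follows from $|R_i|\le C\|z\|_\infty$ on $Q_i$. The third follows from $|Dz^\lambda|\le C\mathcal M(Dz)$ and Korn's inequality. ∎

Finally, singular integrals act locally on oscillations.

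**Lemma A.5.** *Let $g_k\rightharpoonup0$ be bounded in $L^p(\mathbb T)$ for all $p<\infty$. Let $\mathcal R_k$ be either a fixed Fourier multiplier, smooth and homogeneous of degree zero, or convolution with $\theta_{\varepsilon_k}$, where $\varepsilon_k\to0$. Then $\langle|\mathcal R_kg_k|^p\rangle_c\le C_p\langle|g_k|^p\rangle_c$ a.e. for $1<p<\infty$.*

**Proof.** For smooth $\zeta$, the commutator of $\zeta$ and $\mathcal R_k$ is compact on $L^p$ in the first case and has norm $O(\varepsilon_k)$ in the second. Hence $\lim\|\zeta\mathcal R_kg_k\|_p^p\le C_p\lim\|\zeta g_k\|_p^p$. Since $\zeta$ is arbitrary, the claim follows. ∎

The lemma applies to the map $M\mapsto H$. It also applies to $Dz\mapsto\nabla z$, because $\Delta z=2\operatorname{div}Dz-\nabla\operatorname{tr}Dz$.
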